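\documentclass[aps,prl,nofootinbib,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}
\title{A sidereal gravitomagnetic term in the lunar range and its separation\\ from a violation of the equivalence principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Sun's gravitomagnetic tide drives a gauge-invariant 8-millimeter oscillation of the Earth-Moon distance with the period of the sidereal month. Five millimeters of it cannot be imitated by unequal free fall toward the Sun, so lunar laser ranging (LLR) can measure this tide without assuming the equivalence principle.
\end{abstract}
\maketitle\noindent
The {\it Comment} \cite{kop} argues that the meter-size gravitomagnetic terms found in the barycentric lunar orbit \cite{mnt} are coordinate effects, and that the tidal remainder is below 1 mm and inaccessible to LLR. We accept the first point. The estimate of the remainder was later raised to about 1 cm, still judged unmeasurable \cite{kop2}, while the $10^{-3}$ limit of Ref.~\cite{skmb} concerns a preferred-frame parameter rather than the tide. The strongest result known to us is Nordtvedt's \cite{nor}. For a circular solar orbit he found that the relativistic tide gives a synodic range term of about 5 cm, well above the LLR errors. He also noted that this response has the same form as a violation of the equivalence principle (EP). The synodic term therefore measures only one combination of the two effects.

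We show here that the eccentricity $e'$ of the Earth's orbit removes this degeneracy. Let $\chi$ multiply the gravitomagnetic tide, with $\chi=1$ in general relativity, and let $\Delta$ be the fractional excess of the Moon's acceleration toward the Sun over the Earth's. The Earth-Moon distance is perturbed by
\begin{eqnarray}
\delta r&=&\chi\left[-49.9\cos D+8.2\cos(D+l')\right]\;{\rm mm}\nonumber\\
&&+\,X\left[\cos D-0.059\cos(D+l')\right]+\dots\;,
\label{main}
\end{eqnarray}
where $X=2.94\times10^{13}\,\Delta$ mm, $D$ is the Moon's mean elongation, $l'$ is the Sun's mean anomaly, and the dots stand for terms with other arguments. The coefficients have an estimated accuracy of 2\%. The first confirms Nordtvedt's amplitude. The second belongs to a line with the sidereal period. It is implicit in relativistic ephemerides, but to our knowledge it has not been isolated or used to separate $\chi$ from $\Delta$.

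We use the local frame of the Earth-Moon barycenter, in which the Sun enters through tidal moments \cite{bk,dsx}. Let $M$, $R$ and ${\bm N}$ be the Sun's mass, distance and direction, $U$ its Newtonian potential, and ${\bm V}$ the heliocentric velocity of the barycenter. The magnetic quadrupole moment, with a factor $c^{-2}$ included, is
\begin{equation}
\label{H}
H_{ij}=\frac{4}{c^2}\,\epsilon_{ab(i}\partial_{j)}\partial_aU\,V_b
=-\frac{12GMh'}{c^2R^4}\,N_{(i}k_{j)}\;.
\end{equation}
Here ${\bm k}$ is the ecliptic pole, and the constant $h'$ is defined by ${\bm N}\times{\bm V}=-h'{\bm k}/R$. The field $B_i=H_{ij}x_j$ has the vector potential $\frac13{\bm B}\times{\bm x}$, so it adds $\frac13H_{ij}x_i({\bm x}\times\dot{\bm x})_j$ to the Lagrangian of a unit mass. We sum this over the Earth and the Moon, divide by the reduced mass, and replace $H_{ij}$ by $\chi H_{ij}$:
\begin{equation}
\label{L}
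\delta L=-\chi\frac{2\sigma GMh'}{c^2R^4}\left[({\bm N}\cdot{\bm r})({\bm k}\cdot{\bm h})+({\bm k}\cdot{\bm r})({\bm N}\cdot{\bm h})\right].
\end{equation}
In this formula ${\bm r}$ points from the Earth to the Moon, ${\bm h}={\bm r}\times\dot{\bm r}$, and $\sigma=(M_E-M_M)/(M_E+M_M)=0.9757$. For circular coplanar orbits Eq.~(\ref{L}) gives a radial force of amplitude $6\sigma GMVh/(c^2R^3)$, in agreement with Ref.~\cite{nor}. All other relativistic terms keep their standard values.

The gauge objection of Refs.~\cite{kop,kop2} does not apply to $\chi$. Up to a constant factor, $H_{ij}$ is the magnetic part of the Sun's Weyl tensor in the freely falling frame. The tidal moments are free data for the local field equations \cite{dsx}, so different values of $\chi$ describe different curvatures. The spatial metric of the local frame does not contain $\chi$, and the residual freedom in its time coordinate changes the Lagrangian only by a total derivative. The direct effect of $H_{ij}$ on the light path is of order $|H|r^3/c\sim10^{-8}$ m. Hence no term in the light time compensates the part of $\delta r$ proportional to $\chi$.

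The origin of the sidereal line is clearest at leading order in $m=n'/n$, the ratio of the solar and lunar mean motions. Take a planar lunar orbit with semimajor axis $a$ and small eccentricity $e$. To this order $h$ is constant, and both perturbations have the form $\delta L=F(a'/R)^p\,{\bm N}\cdot{\bm r}$, where $a'$ is the Sun's semimajor axis and $F$ is constant. An EP violation has $p=2$, whereas Eq.~(\ref{L}) has $p=4$. Put $z=e\,e^{i(\varpi-\varpi')}$, with $\varpi$ and $\varpi'$ the longitudes of the two perigees, and let $f$ be the Sun's true anomaly. The monthly average of $\delta L$ plus the Newtonian tide is, up to a term independent of $z$,
\begin{eqnarray*}
\bar L&=&\tfrac38n'^2a^2(a'/R)^3\left[|z|^2+5\,{\rm Re}(\bar z^2e^{2if})\right]\\
&&-\,\tfrac32aF(a'/R)^p\,{\rm Re}(\bar ze^{if})\;.
\end{eqnarray*}
Lagrange's equation $\dot z=(2i/na^2)\,\partial\bar L/\partial\bar z$ becomes
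\begin{equation}
\label{z}
\frac{dz}{df}=\frac{3i}{4}\mu s\left(z+5\bar ze^{2if}\right)-i\kappa s^{p-2}e^{if}\;,
\end{equation}
where $s=1+e'\cos f$, $\mu=m(1-e'^2)^{-3/2}$, and $\kappa=3F(1-e'^2)^{3/2-p}/(2nn'a)$. For small $\mu$ there is one periodic solution. Its constant part is fixed by the condition that the right side of Eq.~(\ref{z}) average to zero over $f$. The average of $s^{p-2}e^{if}$ is zero for $p=2$ and equals $e'$ for $p=4$. Therefore
\begin{eqnarray*}
p=2:&&z/\kappa=-e^{if}+3e'+O(\mu)\;,\\
p=4:&&z/\kappa=-e^{if}+4e'/(3\mu)+O(e',\mu)\;.
\end{eqnarray*}
Now $\delta r=-a\,{\rm Re}(ze^{-i(D+l')})$, and the time average of $e^{if}$ is $-e'$. At leading order the ratio of the sidereal to the synodic amplitude is thus
\begin{equation}
\label{ratio}
-4e'\quad(p=2)\;,\qquad-\frac{4e'}{3m}\quad(p=4)\;.
\end{equation}

The two ratios differ by a factor of order $1/m$. An inverse-square force averages to zero over the year, whereas the gravitomagnetic tide leaves a steady force along the Sun's line of apsides. Nordtvedt and Damour and Vokrouhlick\'y showed that a steady force is strongly amplified, because the lunar perigee moves slowly \cite{sid}. The averaged magnetic coupling and its resonances are also known in the theory of triple stars \cite{triple}.

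Series in $m$ converge too slowly for Eq.~(\ref{ratio}) to give useful numbers. We therefore express the response through the known Newtonian orbit. Let $\varphi=(\lambda,l)$ be the Moon's mean longitude and mean anomaly in the full solar quadrupole tide, and let ${\cal I}=(\Lambda,J)$ be the conjugate actions. To first order the Hamiltonian changes by $-\delta L$. Every harmonic of $\delta L$ contains an odd multiple of $D$, so its mean vanishes, and we can solve $dS/dt=\delta L$ term by term along the unperturbed motion. Hamilton's equations then give $\delta{\cal I}=\partial S/\partial\varphi$ and $\delta\varphi=-\partial S/\partial{\cal I}$, so that
\begin{equation}
\label{PB}
\delta r=\frac{\partial r}{\partial{\cal I}}\cdot\frac{\partial S}{\partial\varphi}-\frac{\partial r}{\partial\varphi}\cdot\frac{\partial S}{\partial{\cal I}}\;.
\end{equation}
Write the distance, longitude and angular momentum as $r=r_0(1+\rho)$, $\theta=\lambda+\vartheta$ and $h=nr_0^2\eta$, and write $\delta L={\cal A}\,n'^2a'r_0\,g$. We expand $\rho$, $\eta$ and $g$ in cosines, and $\vartheta$ in sines, of arguments $\alpha$ whose frequencies are $n\nu_\alpha$. The letters $j$ and $k$ denote arguments that contain $l$ with coefficient $+1$. Their amplitudes are proportional to $e$, that is, to $\sqrt J$.

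In the limit $J\to0$, a pair of such harmonics contributes to the $(l,J)$ part of Eq.~(\ref{PB}) in proportion to $\rho_kg_j(\cos k\cos j+\sin k\sin j)/(2J\nu_j)$. The $(\lambda,\Lambda)$ part involves only the harmonics free of $l$. It has no small divisor and supplies about 6\% of the synodic amplitude, so we evaluate it with the Keplerian relation $\partial r/\partial\Lambda=2/(nr_0)$. The result is
\begin{equation}
\label{resp}
\frac{\delta r}{{\cal A}a'm^2}=\sum_{j,k}\frac{\rho_kg_j}{{\cal J}\nu_j}\cos(k-j)+2\sum_\alpha\frac{g_\alpha}{\nu_\alpha}\cos\alpha\;,
\end{equation}
where we need only $\alpha=D$ and $\alpha=D+l'$ in the last sum. The action $J$ is the average of $\dot r\,\partial_lr+h\,\partial_l\theta$, which gives
\begin{equation}
\label{J}
{\cal J}\equiv\frac{2J}{nr_0^2}=\sum_k\left(\nu_k\rho_k^2+\eta_k\vartheta_k\right).
\end{equation}
No expansion in $m$ has been made in the double sum.

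\begin{table}
\caption{\label{t1}The Newtonian lunar orbit, in units of $10^{-6}$. The values of $\rho_\alpha$ and $\vartheta_\alpha$ (radians) are converted from Ref.~\cite{elp}. Those of $\eta_\alpha$ follow from Eq.~(\ref{torque}); a dash marks a negligible entry.}
\begin{ruledtabular}
\begin{tabular}{lrrr}
$\alpha$&$\rho_\alpha$&$\vartheta_\alpha$&$\eta_\alpha$\\ \hline
$2D$&$-7678$&$11490$&$4536$\\
$l'$&$127$&$-3231$&--\\
$2D-l'$&$-531$&$799$&$292$\\
$2D+l'$&$80$&$-118$&$-50$\\ \hline
$l$&$-54300$&$109760$&$-294$\\
$l-2D$&$-9608$&$-22236$&$-1609$\\
$l+2D$&$-443$&$931$&$163$\\
$l-4D$&$-90$&$-186$&$37$\\
$l-l'$&$-337$&$714$&$-18$\\
$l+l'$&$272$&$-530$&$-9$\\
$l-2D+l'$&$-395$&$-996$&$-100$\\
$l-2D-l'$&$63$&$138$&$7$\\
$l+2D-l'$&$-33$&$70$&--\\
$l+2D+l'$&$7$&$-14$&--\\
$l-4D+l'$&$-10$&$-21$&--
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{t1} lists the required coefficients of the ELP lunar theory \cite{elp}. We also use $r_0=385000.56$ km, $a'=1.49598\times10^8$ km, $n=2.66170\times10^{-6}\,{\rm s}^{-1}$, $m=0.0748013$, $e'=0.016709$, and
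\[
(\nu_D,\nu_l,\nu_{l'})=(0.9251987,\;0.9915481,\;0.0748007)\;.
\]
Define $w=(1+\rho)e^{i\vartheta}=\sum w_\alpha e^{i\alpha}$ and, to first order in $e'$,
\begin{eqnarray*}
T_{pq}&\equiv&(a'/R)^pe^{-iq(f-l')}\\
&=&1+(\tfrac p2-q)e'e^{il'}+(\tfrac p2+q)e'e^{-il'}\;.
\end{eqnarray*}
The solar torque determines the periodic part of $\eta$ through
\begin{equation}
\label{torque}
\dot\eta=-\tfrac32nm^2\,{\rm Im}\left(w^2e^{2iD}T_{32}\right).
\end{equation}
The mean of $\eta=(1+\rho)^2\dot\theta/n$ is $\eta_0=0.9953$, and Eq.~(\ref{J}) gives ${\cal J}=2.8485\times10^{-3}$.

We apply Eq.~(\ref{resp}) to three perturbations of the planar orbit: an EP violation, the gravitomagnetic tide, and, as a test, the Newtonian octupole tide. They are
\begin{eqnarray*}
g^{\rm EP}&=&{\rm Re}\left(we^{iD}T_{21}\right),\qquad
g^{\rm GM}=\eta\,{\rm Re}\left(we^{iD}T_{41}\right),\\
g^{\rm oct}&=&{\rm Re}\left(\tfrac38|w|^2we^{iD}T_{41}+\tfrac58w^3e^{3iD}T_{43}\right),
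\end{eqnarray*}
with ${\cal A}=\Delta$, $-\chi\varepsilon$ and $\sigma r_0^2/a'^2$, respectively. By Eq.~(\ref{L}) with $GM=n'^2a'^3$ and $h'=n'a'^2$,
\[
\varepsilon=2\sigma nn'r_0^2/c^2=1.7055\times10^{-12}\;.
\]

Let superscripts 0 and 1 denote the upper and lower blocks of Table~\ref{t1}. The part of $w$ linear in $e$ is $(1+i\vartheta^0)(\rho^1+i\vartheta^1)+i\rho^0\vartheta^1$, up to relative corrections of order $10^{-4}$. Multiplying out gives, in units of $10^{-6}$,
\[
\begin{array}{ll}
w_{-l}=-82113\;,&w_{l-2D}=-16293\;,\\
w_{l}=27678\;,&w_{2D-l}=6053\;,\\
w_{-l+l'}=-402\;,&w_{l-2D-l'}=75\;,\\
w_{-l-l'}=262\;,&w_{l-2D+l'}=-695\;,
\end{array}
\]
and $w_{l+l'}=-172$. The harmonic that dominates the sidereal line is $j=l-D-l'=\varpi'-\varpi$. Its coefficient in ${\rm Re}(we^{iD}T_{p1})$ is
\[
w_{-l+l'}+w_{l-2D-l'}+(\tfrac p2-1)e'w_{-l}+(\tfrac p2+1)e'w_{l-2D}\;,
\]
which equals $-871$ for $p=2$ and $-2516$ for $p=4$. Multiplication by $\eta$ turns the latter into $-2516\,\eta_0-44=-2548$. The other entries of Table~\ref{t2} are obtained in the same way.

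\begin{table*}
\caption{\label{t2}Terms of Eq.~(\ref{resp}) through first order in $e'$. The weights $P_j=\rho_{j+D}+\rho_{j-D}$ and $Q_j=\rho_{j+D+l'}+\rho_{j-D-l'}$ and the coefficients $g_j$ are in units of $10^{-6}$; a dash marks a contribution of higher order. The last two rows give the amplitudes of $\cos D$ and $\cos(D+l')$ in $\delta r/({\cal A}a'm^2)$, split into the two sums of Eq.~(\ref{resp}).}
\begin{ruledtabular}
\begin{tabular}{lrrrrrr}
$j$&$\nu_j$&$P_j$&$Q_j$&$g_j^{\rm EP}$&$g_j^{\rm GM}$&$g_j^{\rm oct}$\\ \hline
$l-D$&$0.066349$&$-63908$&$335$&$-98410$&$-98810$&$-57120$\\
$l-D-l'$&$-0.008451$&--&$-54300$&$-871$&$-2548$&$-1332$\\
$l-D+l'$&$0.14115$&--&$-9608$&$-3176$&$-4866$&$-2682$\\
$l+D$&$1.9167$&$-54743$&$-330$&$27670$&$27260$&$-41140$\\
$l-3D$&$-1.7840$&$-9698$&$-395$&$6050$&$5020$&$-155180$\\
$l+D+l'$&$1.9915$&--&$-54300$&$-170$&$280$&$-820$\\ \hline
$C_D$&&&&$33.01+2.16$&$33.15+2.15$&$19.43+0.81$\\
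$C_s$&&&&$-2.06+0.00$&$-5.81+0.03$&$-3.04+0.01$
\end{tabular}
\end{ruledtabular}
\end{table*}

The synodic and sidereal amplitudes in Eq.~(\ref{resp}) are now
\[
C_D=\sum_j\frac{P_jg_j}{{\cal J}\nu_j}+\frac{2g_D}{\nu_D}\;,\quad
C_s=\sum_j\frac{Q_jg_j}{{\cal J}\nu_j}+\frac{2g_{D+l'}}{\nu_{D+l'}}\;.
\]
The Keplerian values for the three perturbations are $g_D=1,\;\eta_0,\;\frac38$ and $g_{D+l'}=0,\;\eta_0e',\;\frac38e'$. Table~\ref{t2} gives the sums.

Three published numbers, none used as input, test the calculation. The EP column gives $35.17\,a'm^2=2.944\times10^{10}$ m for the synodic response per unit $\Delta$, and the Hill-Brown value is $2.9427\times10^{10}$ m \cite{dv}. The octupole column, multiplied by $\sigma r_0^2m^2/a'=5.409$ km, gives
\[
\left[109.5\cos D-16.4\cos(D+l')\right]\;{\rm km}\;.
\]
The corresponding ELP terms are $108.743$ km and $-16.675$ km \cite{elp}. The octupole has the same $R^{-4}$ dependence as Eq.~(\ref{L}), so it tests the same sidereal resonance.

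For the gravitomagnetic column the scale is $\varepsilon a'm^2=1.4276$ mm, and the planar amplitudes are $-50.4$ mm and $8.25$ mm. The largest correction comes from the lunar inclination $I=5.145^\circ$. Let $u$ and $\phi$ be the angles of the Moon and the Sun from the ascending node. The bracket in Eq.~(\ref{L}) is then
\[
rh\left(\cos I\cos u\cos\phi+\cos2I\sin u\sin\phi\right),
\]
so its $\cos(u-\phi)$ harmonic carries the factor $\frac12(\cos I+\cos2I)=0.990$. Applying this factor, and taking $C_s/C_D=-0.059$ from the EP column, we obtain Eq.~(\ref{main}). We have omitted the remaining terms of relative order $e^2$, $I^2$ and $e'^2$, and the force on the Earth's spin (0.4\%). The quoted 2\% accuracy is an estimate based on these orders of magnitude and on the three tests, not a rigorous bound.

LLR data are fitted with models in which $\chi=1$ and $\Delta=0$. Let $a_D$ and $a_s$ be the amplitudes of $\cos D$ and $\cos(D+l')$ in excess of such a model. Eliminating $X$ from Eq.~(\ref{main}) gives
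\begin{equation}
\label{comb}
a_s+0.059\,a_D=(\chi-1)\times5.2\;{\rm mm}\;.
\end{equation}
This relation holds for any $\Delta$, whether it arises from composition or from gravitational self-energy. Every other inverse-square force along the line to the Sun cancels from it as well, including the mean solar radiation pressure, which contributes $-3.65$ mm to the synodic term \cite{vok}. An error in the modeling of the synodic signal enters only with the weight 0.059.

Both amplitudes in Eq.~(\ref{comb}) have already been constrained. The EP solution $\Delta=(2.1\pm2.4)\times10^{-14}$ of Ref.~\cite{bmt} corresponds to $a_D=0.6\pm0.7$ mm, and a recent independent analysis agrees with it \cite{ke}. If the EP is assumed, this gives $\chi=0.988\pm0.014$, which is Nordtvedt's argument \cite{nor} with newer data. The sidereal line has been sought for a different purpose, as a sign of unequal free fall toward Galactic dark matter. Zhang, M\"uller and Biskupek \cite{zmb} report $0.6\pm1.0$ mm (realistic error) for a sidereal oscillation phased to the Galactic center, at ecliptic longitude $267^\circ$. Our argument $D+l'=\lambda-\varpi'$ is phased to the solar perigee, at $283^\circ$, so the line projects onto their template with the factor $\cos16^\circ=0.96$. The term in $a_D$ is only 0.04 mm, and Eq.~(\ref{comb}) yields
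\begin{equation}
\label{chi}
|\chi-1|=0.12\pm0.20
\end{equation}
with $\Delta$ left free. If the tide were absent and its synodic term were supplied by an EP violation, a sidereal amplitude of 5.0 mm would remain in that template.

Equation (\ref{chi}) is an inference from published amplitudes, not a new fit to the ranges. Reference \cite{zmb} used post-fit residuals. If only a fraction of a sidereal signal survives the fit, the value and error in Eq.~(\ref{chi}) must be divided by that fraction. We have also assumed that no other anomalous sidereal signal, such as a Galactic force or a preferred-frame effect \cite{sid}, cancels the line. A definitive error requires a global solution for $\chi$ and $\Delta$ together, for which Eq.~(\ref{L}) supplies the additional force. Equations (\ref{main}) and (\ref{comb}) do not depend on these reservations.

The gauge-invariant gravitomagnetic signal in the lunar range thus contains a 5-millimeter part that no inverse-square force toward the Sun can reproduce. Published LLR errors are already about five times smaller. Taken at face value, they determine the Sun's gravitomagnetic tide to about 20\% without the equivalence principle, a precision similar to that of GP-B for the Earth's frame dragging \cite{gpb}.

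\end{document}
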